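\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\CA}{$C^*$-algebra}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ev}{\mathrm{ev}}

\title{A short proof of the Kishimoto--Lin conjugacy theorem
in simple $C^*$-algebras of tracial rank one}
\author{Claude}
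\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\af$ and $\bt$ be automorphisms with the Rokhlin property of a unital
separable simple amenable \CA\ of finite tracial rank in the UCT class.
H.~Lin proved that $\af\circ\bt^{-1}$ is strongly asymptotically inner
exactly when, for every $\ep>0$,
$$
\af=\Ad u\circ\sigma\circ\bt\circ\sigma^{-1}
$$
for a strongly asymptotically inner automorphism $\sigma$ and a unitary $u$
with $\|u-1\|<\ep$. We give a short proof of this theorem and of its
counterpart for asymptotically inner $\af\circ\bt^{-1}$. The Basic Homotopy
Lemma, Bott maps and determinants are replaced by elementary constructions
with matrices.
\end{abstract}

\section{Introduction}

Let $\af$ and $\bt$ be automorphisms of a unital separable simple \CA\ $A$,
both with the Rokhlin property (see \ref{dRok}), and suppose that
$\af\circ\bt^{-1}$ is asymptotically inner. For $A\T$-algebras of real rank
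zero, Kishimoto (\cite{K1}, \cite{K2}) proved that
\begin{equation}\label{conj}
\af=\Ad u\circ\sigma\circ\bt\circ\sigma^{-1}
\end{equation}
for some unitary $u\in A$ and some $\sigma\in\Aut(A)$. Nakamura \cite{Nak}
treated Kirchberg algebras, and Matui \cite{M} treated amenable algebras of
tracial rank zero which satisfy the Universal Coefficient Theorem (UCT). Lin
(Theorem 4.2 of \cite{L}) replaced tracial rank zero by finite tracial rank.
In his theorem $\sigma$ is strongly asymptotically inner, and $u$ can be
taken arbitrarily close to $1$ when $\af\circ\bt^{-1}$ is strongly
asymptotically inner. Recently Gardella \cite{Gar} classified a far larger
class of group actions up to cocycle conjugacy, by way of equivariant
$KK$-theory and uniform tracial completions. Our aim is a direct proof of
Lin's theorem.

Kishimoto's method spreads an almost central path of unitaries along a
Rokhlin tower, so the path must be short compared with the tower. In tracial
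rank one the exponential length may be infinite, and short paths need not
exist. Lin overcomes this with three results. The first is a Basic Homotopy
Lemma with a bound on the length, for unitaries whose Bott maps vanish and
whose determinants are small (3.10 of \cite{L}). The second produces almost
central unitaries with prescribed determinants (3.12 of \cite{L}). The third
bounds the exponential length on the closed commutator subgroup. Each rests
on substantial earlier work, and the invariants must then be followed through
every stage of the intertwining argument.

This suggests two questions: 1) What does the intertwining argument really
need? 2) Can that be proved without computing any obstruction?

For the first question, one statement suffices (Theorem \ref{short}):
\emph{a unitary which is joined to $1$ by a sufficiently central path can be
moved, along an almost central path of length less than $40$, to a unitary
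which is joined to $1$ by a path as central as we please.} The last path may
be very long. This does no harm, because it can be absorbed into the
asymptotic unitary equivalence.

For the second question, we use the fact that $u\otimes 1_n$ is within
distance $2\pi$ of $u^n\oplus 1_{n-1}$, for every $n$. A unitary can
therefore be pushed into a small corner at bounded cost. Once it is there,
we have room to deform the way in which $A$ acts on the corner, until the
action is nearly scalar-valued and the unitary nearly commutes with it.

The only outside input to the conjugacy theorem is the structure of the
algebras (Theorem \ref{structure}). It comes from their classification, which
is also used in \cite{L}. It says nothing about automorphisms or lengths of
paths, and it is evident for simple $A\T$-algebras which absorb the universal
UHF-algebra, among which infinite exponential length already occurs.

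Several ideas are borrowed. Correcting a unitary by a much more central one
is Lin's strategy in \cite{L}. Related conditions on lengths were isolated by
Szab\'o \cite{Sz} for Rokhlin flows. The tower construction in \ref{stab} is
that of Herman and Ocneanu \cite{HO} and Kishimoto \cite{K1}, and the
intertwining in \ref{main} is that of Evans and Kishimoto \cite{EK}. Lemma
\ref{matrix} combines the Whitehead lemma with a device of Phillips
\cite{Ph}. Lemma \ref{frames} is an elementary case of Voiculescu-type
absorption (compare \cite{DE}), and the matrix $h$ in \ref{circle} is taken
from Loring's form of the Bott projection \cite{Lo}. What is new is Theorem
\ref{short} and its direct proof.

Section 2 fixes notation. Section 3 proves the statement about short paths,
and Section 4 deduces the conjugacy theorem together with its converse.
Section 5 records the $K$-theoretic form, which follows, as in \cite{L}, from
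the description of asymptotic unitary equivalence in \cite{Linv}. The
existence theorem of Section 6 of \cite{L} and the further results of
Section 7 there are not reproved.

\section{Preliminaries}

The letters $\F,\G,\cH$ always denote finite sets, possibly empty, and
$\ep,\dt,\eta$ denote positive numbers.

\begin{df}\label{dasym}
Let $A$ be a unital \CA, and write $\Ad u(x)=uxu^*$. An automorphism $\sigma$
is \emph{asymptotically inner} if $\sigma=\lim_{t\to\infty}\Ad u_t$ pointwise
for a continuous path of unitaries $(u_t)_{t\ge0}$. It is \emph{strongly
asymptotically inner} if one can take $u_0=1$. In either case
$\sigma^{-1}=\lim_{t\to\infty}\Ad u_t^*$, and both classes are normal
subgroups of $\Aut(A)$.
\end{df}

\begin{df}\label{dRok}
Let $A$ be unital and separable, and put $A_\infty=\ell^\infty(A)/c_0(A)$.
An automorphism $\af$ has the \emph{Rokhlin property} if for each $N\ge1$
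there are projections $e_{K,j}\in A_\infty\cap A'$, where $K\in\{N,N+1\}$ and
$0\le j<K$, which have sum $1$ and satisfy $\af(e_{K,j})=e_{K,j+1}$ for
$j<K-1$. This is Definition 2.2 of \cite{L} written with sequences. Inner
automorphisms act trivially on $A_\infty\cap A'$, so the property passes from
$\af$ to $\Ad u\circ\af$.
\end{df}

\begin{df}\label{ddist}
Let $\F\subset A$. A unitary $u$ is \emph{$(\F,\ep)$-central} if
$\|[u,x]\|<\ep$ for all $x\in\F$. Let $d_{\F,\ep}(u,v)\in[0,\infty]$ be the
infimum of the lengths of the paths of $(\F,\ep)$-central unitaries from $u$
to $v$. Let $U_0(\F,\ep)$ be the set of unitaries joined to $1$ by a path of
$(\F,\ep)$-central unitaries. This set is closed under adjoints, and
$$
U_0(\F,\ep)\,U_0(\F,\ep')\subset U_0(\F,\ep+\ep'),\qquad
U_0(\emptyset,\ep)=U_0(A).
$$
We use the same notation in any \CA\ which contains $A$ unitally. In
particular, in $M_n(A)$ an element $x\in A$ stands for $x\otimes1_n$.

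The $(\F,\ep)$-central unitaries form an open set. A path in this set can
therefore be replaced by a \emph{broken exponential} one, that is, by finitely
many arcs $t\mapsto e^{ith}v$ in succession. The new path has finite length,
which exceeds the old length by as little as we wish.
\end{df}

\begin{lem}\label{descent}
Let $Q$ be the universal UHF-algebra, let $u\in U(A)$ and let
$\F,\cH\subset A$. If the inequality $d_{\F,\ep}(u,U_0(\cH,\eta))<L$ holds in
$A\otimes Q$, then it holds in $A\otimes M_q$ for some $q$. If it holds in
$A_\infty$, then it holds in $A$.
\end{lem}

\begin{proof}
The inequality is witnessed by two broken exponential paths which start at
$u$ and at $1$ and have a common endpoint. Approximate their finitely many
exponents in some $A\otimes M_q$, or lift them to self-adjoint sequences and
take a late term. All the strict inequalities persist, uniformly along the
paths. The two endpoints are now arbitrarily close, and a short arc joins
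them.
\end{proof}

\begin{df}
A \emph{circle algebra} is an algebra $D\otimes C(\T)$ with $D$ finite
dimensional. A unital \emph{$A\T$-algebra} is the limit of a sequence of
circle algebras with unital, not necessarily injective, connecting maps. A
unital separable \CA\ $A$ is \emph{approximately divisible} \cite{BKR} if
there is a unital homomorphism $M_2\oplus M_3\to A_\infty\cap A'$. By
reindexing there is then one from each tensor power of $M_2\oplus M_3$, hence
from finite dimensional algebras whose summands are all as large as we like.
\end{df}

The following is known.

\begin{thm}\label{structure}
Let $A$ be an infinite dimensional unital separable simple amenable \CA\ of
finite tracial rank which satisfies the UCT. Then $A$ is approximately
divisible and $A\otimes Q$ is an $A\T$-algebra.
\end{thm}

Indeed, $A$ has tracial rank at most one by \cite{Lloc}, so it is an
AH-algebra with no dimension growth by 10.9 and 10.10 of \cite{Ltr1}. Such
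simple algebras are approximately divisible \cite{EGLdiv}. The algebra
$A\otimes Q$ is of the same kind and has torsion free $K$-groups. Its Elliott
invariant is therefore that of a unital simple $A\T$-algebra (\cite{V1},
\cite{V2}), to which it is isomorphic by \cite{EGL}.

\section{Short paths modulo central unitaries}

\begin{lem}\label{matrix}
Let $u$ and $v$ be unitaries in a unital \CA.
\begin{enumerate}
\item[\rm(1)] If $u,u^2,\dots,u^n$ are $(\F,\ep)$-central, then
$d_{\F,3\ep}(u\otimes1_n,\,u^n\oplus1_{n-1})\le2\pi$.
\item[\rm(2)] If $d_{\F,\ep}(u,v)<n-1$, then
$d_{\F,3\ep}(u\oplus1_{n-1},\,v\oplus1_{n-1})<8$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v_1,\dots,v_n$ be $(\F,\ep)$-central unitaries and put
$V=\diag(v_1,\dots,v_n)$. Let $S_t$ be a path of scalar unitary matrices, of
length at most $\pi$, from $1$ to the cyclic shift. The path
$VS_tV^*S_t^*(v_n\oplus1_{n-1})$ is $(\F,3\ep)$-central, has length at most
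$2\pi$, and runs from $v_n\oplus1_{n-1}$ to
$$
\diag(v_1,\ v_2v_1^*,\ \dots,\ v_nv_{n-1}^*).
$$
For (1), take $v_j=u^j$. For (2), let $v_1=u,v_2,\dots,v_n=v$ divide an
$(\F,\ep)$-central path into pieces of length less than $1$. These pieces
contract all the entries $v_jv_{j-1}^*$ to $1$ simultaneously, at a further
cost of less than $1$.
\end{proof}

Until the end of \ref{ATcase}, $B=\varinjlim C_n$ is a unital simple
$A\T$-algebra, the $C_n$ being circle algebras. An element of $C_n$ and its
images in $C_m$ ($m\ge n$) and in $B$ are denoted by the same letter.

\begin{df}\label{dframe}
Let $p\in M_k(B)$ be a projection. A \emph{representation} of $C_m$ on the
Hilbert module $X=pB^k$ is a unital homomorphism $\pi:C_m\to pM_k(B)p$. Let
$\F=\F^*\subset C_n$ with $n\le m$. An \emph{$(\F,\ep)$-frame} for $\pi$ is
an isometry $W:X\to B^N$, that is, a matrix over $B$ with $W^*W=p$, such that
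$$
\|xW-W\pi(x)\|<\ep\quad\text{for all }x\in\F.
$$
We may enlarge $N$ by adding zero rows. For a unitary $v$ on $X$ put
$$
W[v]=1+W(v-p)W^*\in U(M_N(B)).
$$
The map $v\mapsto W[v]$ is multiplicative. The commutator $[x,W[v]]$ equals
$$
(xW-W\pi(x))(v-p)W^*+W[\pi(x),v]W^*-W(v-p)(x^*W-W\pi(x^*))^*.
$$
Hence
\begin{equation}\label{five}
\|[v,\pi(x)]\|<\ep\ \text{ for all }x\in\F\quad\Longrightarrow\quad
W[v]\text{ is $(\F,5\ep)$-central.}
\end{equation}
\end{df}

\begin{lem}\label{frames}
For $\F=\F^*\subset C_n$ and $\ep>0$ there is $m\ge n$ such that every
representation of $C_m$ has an $(\F,\ep)$-frame.
\end{lem}

\begin{proof}
The spectrum $\Omega$ of $C_n$ is a finite union of circles, and the kernel
of $C_n\to B$ consists of the functions vanishing on some closed set
$S\subset\Omega$. Choose finitely many $f_r\in C(\Omega)_+$ with sum $1$ on a
neighborhood of $S$, each supported in a short arc and nonzero at some point
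$\omega_r\in S$. The function $b=1-\sum_rf_r$ satisfies $b=bb'$ for some $b'$
in the kernel. Choose $m$ such that $\|b'\|<1$ in $C_m$. Then $b=0$ in $C_m$.

Let $e^r_{ij}$ be the matrix units of the summand of $C_n$ which carries
$f_r$. Since $B$ is simple and $f_re^r_{11}\ne0$ in $B$, there are finitely
many $s_{r,l}\in f_r^{1/2}e^r_{11}B$ with $\sum_ls_{r,l}^*s_{r,l}=1$. Given a
representation $\pi$ of $C_m$ on $X\subset B^k$, let $W$ be the column with
entries
$$
W_{r,l}=\sum_je^r_{j1}\,s_{r,l}\,\pi(f_r^{1/2}e^r_{1j}):X\to B^k.
$$
For $x\in C_n$,
$$
W^*xW=\sum_{r,i,j}\pi(f_r^{1/2}e^r_{i1})
\Big(\sum_ls_{r,l}^*\,e^r_{1i}xe^r_{j1}\,s_{r,l}\Big)\pi(f_r^{1/2}e^r_{1j}).
$$
The middle factor differs from the scalar $x_{ij}(\omega_r)$ by at most the
oscillation of $x$ on the support of $f_r$, and the column
$(\pi(f_r^{1/2}e^r_{1j}))_{r,j}$ is an isometry. So $W$ is an isometry, and
$W^*xW\approx\pi(\sum_rf_rx(\omega_r))\approx\pi(x)$, with errors which tend
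to $0$ with the length of the arcs, uniformly in $\pi$. Applying this to $x$
and $x^*x$ for $x\in\F$, we see that $(xW-W\pi(x))^*(xW-W\pi(x))$ has norm
less than $\ep^2$ if the arcs are short enough.
\end{proof}

The point of the next lemma is that $N_0$ does not depend on the path
$(v_s)$.

\begin{lem}\label{transport}
Let $(\pi_s)_{s\in[0,1]}$ be a pointwise continuous path of representations
on $X$, each of which has an $(\F,\ep)$-frame. Let $W_0$ and $W_1$ be such
frames for $\pi_0$ and $\pi_1$. Then there is $N_0$ with the following
property. If $N\ge N_0$ and $(v_s)$ is a path of unitaries on $X$ of length at
most $4$, with $\|[v_s,\pi_s(x)]\|<\ep$ for all $s$ and all $x\in\F$, then
$$
d_{\F,15\ep}(W_0[v_0],\,W_1[v_1])<8\quad\text{in }M_N(B).
$$
\end{lem}

\begin{proof}
A frame for $\pi_s$ is also one for all nearby parameters. By compactness
there are $0=s_0<\dots<s_q=1$, with $q\ge2$, and isometries
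$V_0=W_0,V_1,\dots,V_q=W_1$ such that $V_{j-1}$ and $V_j$ are
$(\F,\ep)$-frames for $\pi_s$ throughout $[s_{j-1},s_j]$. Move each of
$V_1,\dots,V_{q-1}$ to rows used by no other $V_j$. Then
$\cos\theta\,V_{j-1}+\sin\theta\,V_j$ is also such a frame. Letting $\theta$
run from $0$ to $\pi/2$ on each interval gives a Lipschitz path of frames
$W_s$ for $\pi_s$. By (\ref{five}) the path $W_s[v_s]$ is
$(\F,5\ep)$-central. Its matrix size and its length are bounded independently
of $(v_s)$. Now apply \ref{matrix}(2).
\end{proof}

Next we deform a circle algebra to a point evaluation, carrying a unitary
along. For $C_m=D\otimes C(\T)$, let $\iota$ be the canonical representation
on $B$, and let $\ev$ be the representation $d\otimes f\mapsto f(1)d$ on $B$.

\begin{lem}\label{circle}
There is a path $(\pi_s)$ of representations of $C_m$ on $B^4$, with $\pi_0$
of the form $\iota\oplus\pi'$ and $\pi_1=\ev^{\oplus4}$, which has the
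following property. For any $\F\subset C_m$ and $\ep>0$ there are
$\G\subset B$ and $\dt>0$ such that, for each $u\in U_0(\G,\dt)$, there is a
path of unitaries $(v_s)$ of length at most $4$ with
$$
v_0=u\oplus1_3,\qquad v_1\in U_0(M_4(D'\cap B)),\qquad
\|[v_s,\pi_s(x)]\|<\ep\quad(x\in\F,\ s\in[0,1]).
$$
\end{lem}

\begin{proof}
Put $E=D'\cap B$ and let $\zeta\in E$ be the image of the generator of
$C(\T)$. Functions on $\T$ will be evaluated at $\zeta$. At $e^{2\pi i\theta}$,
$0\le\theta\le1$, define
$$
f=1-|1-2\theta|,\qquad \kappa=\sqrt{f-f^2}\;1_{[0,1/2]},\qquad
g=\sqrt{f-f^2}\;1_{[1/2,1]},\qquad
h=\begin{pmatrix}f&g\\ g&1-f\end{pmatrix}.
$$
These are continuous on $\T$, with $g\kappa=0$ and $h-h^2=\kappa^21_2$.
Moreover $e^{2\pi ih}=\varphi\oplus\bar\varphi$, where
$\varphi=e^{4\pi i\theta}$ for $\theta\le1/2$ and $\varphi=1$ otherwise. Note
that $\varphi$ has degree one.

Let $\G$ consist of $\zeta$ and the matrix units of $D$. Below, $\approx$
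denotes an error which tends to $0$ with $\dt$, uniformly in $u$ and in all
parameters. Take a $(\G,\dt)$-central path from $1$ to $u$, average it over
conjugation by $U(D)$, and take polar parts. This gives a path
$(u_t)_{t\in[0,1]}$ in $U(E)$ with $u_0=1$, $u_1\approx u$ and
$[u_t,\zeta]\approx0$. Put $U_t=u_t\oplus1$ and
$$
J=\{c\in M_2(E):\kappa c=c\kappa=0\}.
$$
We claim that
\begin{equation}\label{factor}
U_1=ab\quad\text{with}\quad a,b\in U_0(M_2(E)),\quad a\in1+J,\quad
[b,h]\approx0.
\end{equation}
Indeed, $h$ multiplies the \CA\ $J$ and acts on it as a projection
$P\in M(J)$. We have $U_thU_t^*\approx h+d_t$, where
$$
d_t=\begin{pmatrix}0&g^{1/2}(u_t-1)g^{1/2}\\
g^{1/2}(u_t^*-1)g^{1/2}&0\end{pmatrix}\in J.
$$
In $J$ we therefore have
$$
(P+d_t)^2-(P+d_t)=(h+d_t)^2-(h+d_t)+\kappa^2
\approx\kappa^2-U_t\kappa^2U_t^*\approx0.
$$
Functional calculus gives a continuous path of projections $P_t\in P+J$ with
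$P_0=P$ and $P_t\approx P+d_t$. Such a path has the form $P_t=a_tPa_t^*$ for
a continuous path of unitaries $a_t\in1+J$ with $a_0=1$. (Use the polar parts
of $P_tP_{t'}+(1-P_t)(1-P_{t'})$ for $t$ near $t'$.) This equality is exact,
so no error accumulates, however long the path. Now
$a_1ha_1^*-h=P_1-P\approx d_1$, that is, $a_1ha_1^*\approx U_1hU_1^*$. Thus
$a=a_1$ and $b=a^*U_1$ satisfy (\ref{factor}).

In $\pi_s$ the algebra $D$ will act diagonally, and the generator of $C(\T)$
will act by a unitary $\zeta_s\in M_4(C^*(\zeta))$ which does not depend on
$u$. Start with $\zeta_0=\zeta\oplus\zeta^*\oplus1_2$ and $v_0=u\oplus1_3$,
and make four moves.
\begin{enumerate}
\item[(i)] Keep $\zeta_s$ fixed, and move $v_s$ along a short arc to
$u_1\oplus1_3=ab\oplus1_2$.
\item[(ii)] Keep $v_s$ fixed, and move $\zeta_s$ through diagonal matrices to
$\varphi\oplus\bar\varphi\oplus1_2=e^{2\pi ih}\oplus1_2$.
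\item[(iii)] Keep $\zeta_s$ fixed, and move $v_s$ to $b\oplus a$ along
$R(a\oplus1_2)R^*(b\oplus1_2)$, where $R$ runs through the rotations of the
two blocks by angles from $0$ to $\pi/2$.
\item[(iv)] Keep $v_s$ fixed, and move $\zeta_s$ to $1_4$ along
$e^{2\pi ith}\oplus1_2$, with $t$ decreasing from $1$ to $0$.
\end{enumerate}
The function $\varphi-1$ vanishes wherever $\kappa$ does, so it annihilates
$J$. Hence in (iii) the factor $R(a\oplus1_2)R^*\in1+M_2(J)$ commutes with
$\zeta_s$. It follows that $[v_s,\zeta_s]\approx0$ in all four moves. The same
holds for the matrix units of $D$, so $[v_s,\pi_s(x)]\approx0$ for each
$x\in C_m$. Move (iii) has length at most $\pi$, so the total length is at
most $4$ when $\dt$ is small.
\end{proof}

\begin{prop}\label{ATcase}
For any $\F\subset B$ and $\ep>0$ there are $\G\subset B$ and $\dt>0$, with
$\G=\emptyset$ if $\F=\emptyset$, satisfying the following. For all
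$u\in U_0(\G,\dt)$, $\cH\subset B$ and $\eta>0$, there is $n$ such that
$$
d_{\F,\ep}(u\otimes1_n,\,U_0(\cH,\eta))<30\quad\text{in }M_n(B).
$$
\end{prop}

\begin{proof}
By approximation we may take $\F$ and $\cH$ to be self-adjoint subsets of
algebras in the system, with $\F\subset\cH$ and $\eta\le\ep$. It suffices to
obtain the conclusion with $15\ep$ and $5\eta$ in place of $\ep$ and $\eta$.

The case $\F=\emptyset$ already shows the idea. Let $u\in U_0(B)$. Take $l$
large and a point evaluation $\rho:C_l\to M_r$. By \ref{frames}, the
representation $\rho\otimes1$ on $\C^r\otimes B$ has an $(\cH,\eta)$-frame
$W:B^r\to B^{rM}$ for some $M$, and we may assume that its first $r$ rows are
zero. By \ref{matrix}(1), $u\otimes1_{rM}$ is within $2\pi$ of
$(1_r\otimes u^M)\oplus1$. A rotation moves this to $W[1_r\otimes u^M]$ at a
cost of at most $\pi$. The last unitary lies in $U_0(\cH,5\eta)$ by
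(\ref{five}), because $1_r\otimes U_0(B)$ commutes with $\rho\otimes1$.

In general, pass to a subsequence so that $\F\subset C_0$ and, by
\ref{frames}, every representation of $C_1$ has an $(\F,\ep)$-frame. Since
$K_0(C_1)$ is finitely generated, there is $m\ge1$ such that
\begin{equation}\label{kernel}
\ker\big(K_0(C_1)\to K_0(C_l)\big)=\ker\big(K_0(C_1)\to K_0(C_m)\big)
\quad\text{for all }l\ge m.
\end{equation}

\emph{Step 1: passing to point evaluations of $C_m$.} Take the path $(\pi_s)$
of \ref{circle}, an $(\F,\ep)$-frame of the form $1\oplus W'$ for
$\pi_0=\iota\oplus\pi'$, and an $(\F,\ep)$-frame $W$ for $\ev^{\oplus4}$. Let
$N$ be the integer given by \ref{transport}. Let $\G$ and $\dt'$ be given by
\ref{circle}, with $\F\subset\G$ and $\dt'\le\ep$, and put $\dt=\dt'/N$.

If $u\in U_0(\G,\dt)$, then $u,\dots,u^N\in U_0(\G,\dt')$. Use
\ref{matrix}(1) to pass from $u\otimes1_N$ to $u^N\oplus1_{N-1}$, and then
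apply \ref{circle} and \ref{transport} to $u^N$. We obtain
\begin{equation}\label{step1}
d_{\F,15\ep}(u\otimes1_N,\,w)<2\pi+8,\quad\text{where }w=W[c]\text{ and }
c\in U_0(M_4(D'\cap B)).
\end{equation}
The matrix units of $D=\bigoplus_iM_{n_i}$ give decompositions
$$
B^4=\bigoplus_i\C^{n_i}\otimes X_i,\qquad
\ev^{\oplus4}=\bigoplus_i\rho_i\otimes1,\qquad c=\bigoplus_i1\otimes c_i.
$$
Here $\rho_i:C_m\to M_{n_i}$ is a point evaluation, and $c_i$ is a unitary on
$X_i$ which is homotopic to $1$. Since $c$ commutes exactly with
$\ev^{\oplus4}$, \emph{all} powers of $w$ are $(\F,5\ep)$-central.

\emph{Step 2: passing to point evaluations of $C_l$.} Given $\cH$ and $\eta$,
choose $l\ge m$ such that every representation of $C_l$ has an
$(\cH,\eta)$-frame. By (\ref{kernel}), the homomorphism $K_0(C_1)\to\Z$
induced by $\rho_i$ factors through the image of $K_0(C_1)$ in the finitely
generated free group $K_0(C_l)$. So a multiple of it extends to $K_0(C_l)$.
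Every homomorphism $K_0(C_l)\to\Z$ is an integer combination of those induced
by point evaluations. Hence there are $r\ge1$ and finite dimensional
representations $\rho_i^\pm$ of $C_l$, over $\C$ and possibly zero, such that
$$
\rho_i^{\oplus r}\oplus\rho_i^-\quad\text{and}\quad\rho_i^+
$$
agree on $K_0(C_1)$. Their restrictions to $C_1$ are then homotopic. Indeed,
each is unitarily equivalent to a sum of point evaluations, they have the
same number of points on each circle, and circles and unitary groups of
matrices are connected.

Fix such homotopies, and let $M\ge1$. We describe a path of pairs
$(\pi_s,v_s)$, where $\pi_s$ now represents $C_1$, as a direct sum over $i$.
In the table each finite dimensional representation is tensored with the
identity of $X_i$, and each unitary acts on the factor $X_i$.
$$
\begin{array}{c|c|c}
s&\pi_s&v_s\\ \hline
0&\rho_i^{\oplus r}\oplus\rho_i^-\oplus\rho_i^-&c_i^M\oplus1\oplus1\\[2pt]
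1/2&\rho_i^{\oplus r}\oplus\rho_i^-\oplus\rho_i^-
&c_i^M\oplus c_i^M\oplus c_i^{-M}\\[2pt]
1&\rho_i^+\oplus\rho_i^-&c_i^M\oplus c_i^{-M}
\end{array}
$$
On $[0,1/2]$ the representation is fixed, and on its last two summands we use
the rotation path $(c_i^M\oplus1)R(c_i^{-M}\oplus1)R^*$. On $[1/2,1]$ the
unitary is fixed, and we run the chosen homotopy on the first two summands.
Thus $v_s$ commutes with $\pi_s$, the path $(v_s)$ has length at most $\pi$,
and $(\pi_s)$ does not depend on $M$.

Choose an $(\F,\ep)$-frame for $\pi_0$ of the form
$W_0=W^{\oplus r}\oplus W''$. Then $W_0[v_0]=(w\otimes1_r)^M\oplus1$. The
representation $\pi_1$ is defined on $C_l$, so it has an $(\cH,\eta)$-frame
$W_1$. The unitary $v_1$ is homotopic to $1$ in the commutant of
$\pi_1(C_l)$, so $W_1[v_1]\in U_0(\cH,5\eta)$. Now choose $M$ so large that
\ref{transport} applies to $(\pi_s)$, $W_0$ and $W_1$ in $M_{NrM}(B)$.
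Together with \ref{matrix}(1) for $w\otimes1_r$, it gives
$$
d_{\F,15\ep}(w\otimes1_{rM},\,U_0(\cH,5\eta))<2\pi+8.
$$
Combine this with (\ref{step1}) tensored with $1_{rM}$, and note that
$4\pi+16<30$.
\end{proof}

\begin{thm}\label{short}
Let $A$ be a unital separable simple approximately divisible \CA\ such that
$A\otimes Q$ is an $A\T$-algebra. For any $\F\subset A$ and $\ep>0$ there are
$\G\subset A$ and $\dt>0$, with $\G=\emptyset$ if $\F=\emptyset$, such that
$$
d_{\F,\ep}(u,\,U_0(\cH,\eta))<40
$$
for all $u\in U_0(\G,\dt)$, all $\cH\subset A$ and all $\eta>0$.
\end{thm}

\begin{proof}
It suffices to prove this with $4\ep$ in place of $\ep$. Apply \ref{ATcase}
to $B=A\otimes Q$. Approximating the resulting finite set by sums of
elementary tensors, we find $\G\subset A$ and $\dt>0$ such that its conclusion
holds for every $u\in U_0(\G,\dt)\subset A$. We may assume that
$\F\subset\G$ and $\dt\le\ep$.

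Fix $u$, $\cH$ and $\eta$. Since $Q\otimes M_n\cong Q$, Lemma \ref{descent}
gives $q$ and $z\in U_0(\cH,\eta)\subset M_q(A)$ with
$d_{\F,\ep}(u\otimes1_q,z)<30$. Let $n=kq+r$ with $0\le r<q$. As
$d_{\F,\ep}(u,1)$ is finite, \ref{matrix}(2) shows that
$d_{\F,3\ep}((u\otimes1_r)\oplus1_{kq},\,1_n)<8$ for all large $n$. Multiply
this path by $1_r\oplus(u\otimes1_{kq})$, and continue with $k$ copies of the
path from $u\otimes1_q$ to $z$. We get
$$
d_{\F,4\ep}(u\otimes1_n,\ 1_r\oplus z^{\oplus k})<38.
$$
So $d_{\F,4\ep}(u,U_0(\cH,\eta))<40$ holds in $A\otimes M_n$ for all large
$n$. It therefore holds in $A\otimes D$ for any finite dimensional $D$ whose
summands are all large. By approximate divisibility, for some such $D$ there
is a unital homomorphism $A\otimes D\to A_\infty$ which fixes $A$. Hence the
inequality holds in $A_\infty$, and by \ref{descent} it holds in $A$.
\end{proof}

\section{The conjugacy theorem}

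In the next two lemmas $A$ is as in \ref{short}, and $\af\in\Aut(A)$ has the
Rokhlin property.

\begin{lem}\label{stab}
For any $\F\subset A$ and $\ep>0$ there are $\G\subset A$ and $\dt>0$, with
$\G=\emptyset$ if $\F=\emptyset$, satisfying the following. For all
$u\in U_0(\G,\dt)$, $\cH\subset A$ and $\eta>0$, there are $v\in U_0(\F,\ep)$
and $z\in U_0(\cH,\eta)$ such that $\|u\af(v)-zv\|<\ep$.
\end{lem}

\begin{proof}
Choose $N>40/\ep$ and put $\F'=\bigcup_{j=0}^{N+1}\af^j(\F)$. Let $\G'$ and
$\dt'$ be given by \ref{short} for $\F'$ and $\ep/3$, with $\F'\subset\G'$
and $\dt'\le\ep/3$. Put $\G=\bigcup_{j=0}^N\af^{-j}(\G')$ and
$\dt=\dt'/(N+1)$.

Given $u\in U_0(\G,\dt)$, define $u_0=1$ and $u_{j+1}=u\af(u_j)$. Then
$u_j\in U_0(\G',\dt')$ for $j\le N+1$. For $K\in\{N,N+1\}$ there is thus an
$(\F',\ep/3)$-central path of length less than $40$ from $u_K$ to some
$z_K\in U_0(\cH,\eta)$. Multiply it on the left by $u_K^*$ and divide it into
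$K$ pieces of equal length. This gives
$$
1=y_{K,0},\ y_{K,1},\ \dots,\ y_{K,K}=u_K^*z_K\quad\text{in }U_0(\F',2\ep/3),
$$
with consecutive terms at distance less than $\ep$. Put
$v_{K,j}=u_j\af^{j-K}(y_{K,j})\in U_0(\F,\ep)$. Then
\begin{equation}\label{levels}
v_{K,0}=1,\qquad v_{K,K}=z_K,\qquad
\|u\af(v_{K,j})-v_{K,j+1}\|=\|y_{K,j}-y_{K,j+1}\|<\ep.
\end{equation}

Take projections $e_{K,j}$ as in \ref{dRok}, and put
$e_{K,K}=\af(e_{K,K-1})$. Applying $\af$ to their sum shows that
$e:=\sum_Ke_{K,0}=\sum_Ke_{K,K}$. In $A_\infty$ define
$$
v=\sum_K\sum_{j=0}^{K-1}v_{K,j}e_{K,j},\qquad z=1-e+\sum_Kz_Ke_{K,K}.
$$
The projections commute with $A$, so $v\in U_0(\F,\ep)$ and
$z\in U_0(\cH,\eta)$. Since $ve=e$,
$$
zv=\sum_K\sum_{j=1}^Kv_{K,j}e_{K,j},\qquad
u\af(v)=\sum_K\sum_{j=1}^Ku\af(v_{K,j-1})e_{K,j}.
$$
So $\|u\af(v)-zv\|<\ep$ by (\ref{levels}). Lift broken exponential paths from
$1$ to $v$ and from $1$ to $z$ as in \ref{descent}, and take a late term.
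\end{proof}

Write $\af\sim_{\G,\dt}\bt$ if $\bt=\lim_{t\to\infty}\Ad u_t\circ\af$ for a
continuous path $(u_t)_{t\ge0}$ of $(\G,\dt)$-central unitaries with $u_0=1$.
Passing to $u_t^*$ shows that this relation is symmetric. For $\G=\emptyset$
it says that $\af\circ\bt^{-1}$ is strongly asymptotically inner.

\begin{lem}\label{step}
Given $\F$ and $\ep$, let $\G$ and $\dt$ be as in \ref{stab}, and suppose that
$\af\sim_{\G,\dt}\bt$. Then for any $\cH$ and $\eta$ there are
$v\in U_0(\F,\ep)$ and a unitary $w$ with $\|w-1\|<\ep$ such that
$$
\Ad(wv)\circ\af\circ\Ad v^*\ \sim_{\cH,\eta}\ \bt.
$$
\end{lem}

\begin{proof}
Let $(u_t)$ witness $\af\sim_{\G,\dt}\bt$. Since $\Ad u_t^*$ converges
pointwise and $\|[u_tu_T^*,x]\|=\|u_T^*xu_T-u_t^*xu_t\|$, there is $T$ such
that $u_tu_T^*$ is $(\cH,\eta/2)$-central for all $t\ge T$. Apply \ref{stab}
to $u_T$, $\cH$ and $\eta/2$ to obtain $v$ and $z$, and put
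$w=z^*u_T\af(v)v^*$. Then $\|w-1\|<\ep$, and
$$
\af':=\Ad(wv)\circ\af\circ\Ad v^*=\Ad(z^*u_T)\circ\af.
$$
Hence $\bt=\lim_{t\to\infty}\Ad(u_tu_T^*z)\circ\af'$. The path
$(u_tu_T^*z)_{t\ge T}$ is $(\cH,\eta)$-central and starts at
$z\in U_0(\cH,\eta/2)$. Precede it by an $(\cH,\eta/2)$-central path from $1$
to $z$.
\end{proof}

The following contains Theorems 4.2 and 7.4 of \cite{L}.

\begin{thm}\label{main}
Let $A$ be a unital separable simple amenable \CA\ of finite tracial rank
which satisfies the UCT, and let $\af,\bt\in\Aut(A)$ have the Rokhlin
property.
\begin{enumerate}
\item[\rm(1)] $\af\circ\bt^{-1}$ is asymptotically inner if and only if
$\af=\Ad u\circ\sigma\circ\bt\circ\sigma^{-1}$ for a unitary $u\in A$ and a
strongly asymptotically inner automorphism $\sigma$.
\item[\rm(2)] $\af\circ\bt^{-1}$ is strongly asymptotically inner if and only
if, for every $\ep>0$, there are such $u$ and $\sigma$ with $\|u-1\|<\ep$.
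\end{enumerate}
\end{thm}

\begin{proof}
If (\ref{conj}) holds, then
$\af\circ\bt^{-1}=\Ad u\circ\sigma\circ(\bt\circ\sigma^{-1}\circ\bt^{-1})$.
Both ``if'' parts follow from \ref{dasym}, since $u\in U_0(A)$ when
$\|u-1\|<2$.

For the converses, note that automorphisms of a matrix algebra act trivially
on central sequences. So $A$ is infinite dimensional, and by \ref{structure}
the two lemmas above apply. If $\af\circ\bt^{-1}=\lim\Ad u_t$, then
$\af\circ(\Ad u_0\circ\bt)^{-1}$ is strongly asymptotically inner. Thus (1)
follows from (2) applied to $\af$ and $\Ad u_0\circ\bt$.

Suppose then that $\af\circ\bt^{-1}$ is strongly asymptotically inner. Put
$\ep_n=2^{-n-1}\ep$, and choose finite sets
$\emptyset=\cS_0\subset\cS_1\subset\cdots$ with dense union in $A$. Starting
from $\af_0=\af$, $\af_1=\bt$ and $V_0=V_1=1$, we construct automorphisms
$\af_n$ with the Rokhlin property and unitaries $V_n$. As soon as $\af_n$ and
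$V_n$ are defined, put
$$
\F_n=\cS_n\cup V_n\cS_nV_n^*,
$$
and let $\G_n$ and $\dt_n$ be given by \ref{stab} for $\af_n$, $\F_n$ and
$\ep_n$. We arrange that $\af_n(\cS_n)\subset\G_n$, $\dt_n\le\ep_n$ and
$\G_0=\emptyset$. The inductive hypothesis is
\begin{equation}\label{induct}
\af_n\sim_{\G_n,\dt_n}\af_{n+1},
\end{equation}
which holds for $n=0$. Given (\ref{induct}), apply \ref{step} with
$\cH=\G_{n+1}$ and $\eta=\dt_{n+1}$. We obtain $v_n\in U_0(\F_n,\ep_n)$ and
$w_n$ with $\|w_n-1\|<\ep_n$. Put
$$
\af_{n+2}=\Ad(w_nv_n)\circ\af_n\circ\Ad v_n^*,\qquad V_{n+2}=v_nV_n.
$$
By symmetry, (\ref{induct}) now holds for $n+1$.

Fix $i\in\{0,1\}$, and let $n$ run through the integers of the same parity as
$i$. Let $v_n(t)$ be an $(\F_n,\ep_n)$-central path from $1$ to $v_n$. For
$x\in\cS_n$,
$$
\|\Ad(v_n(t)V_n)(x)-\Ad V_n(x)\|<\ep_n,\qquad
\|\Ad V_{n+2}^*(x)-\Ad V_n^*(x)\|<\ep_n.
$$
So $\Ad V_n$ and $\Ad V_n^*$ converge pointwise to an automorphism $\sigma_i$
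and to its inverse. The paths $v_n(t)V_n$, run in succession, show that
$\sigma_i$ is strongly asymptotically inner. By induction,
$$
\af_n=\Ad V_n\circ\Ad c_n\circ\af_i\circ\Ad V_n^*,\quad\text{where }
c_i=1\text{ and }c_{n+2}=V_{n+2}^*w_nV_{n+2}\,c_n.
$$
Since $\|c_{n+2}-c_n\|<\ep_n$, the $c_n$ converge to a unitary $b_i$, and
$\|b_0-1\|+\|b_1-1\|<\ep$.

Finally, (\ref{induct}) gives $\|\af_n(x)-\af_{n+1}(x)\|\le\ep_n$ for
$x\in\cS_n$. The even and the odd limits therefore agree:
$$
\sigma_0\circ\Ad b_0\circ\af\circ\sigma_0^{-1}
=\sigma_1\circ\Ad b_1\circ\bt\circ\sigma_1^{-1}.
$$
This is (\ref{conj}) with $\sigma=\sigma_0^{-1}\circ\sigma_1$ and
$u=b_0^*\sigma(b_1)$, and $\|u-1\|<\ep$.
\end{proof}

\section{Classification by $K$-theoretical data}

Let $A$ be as in \ref{main}. For $\af\in\Aut(A)$, let $\mathfrak{K}(\af)$
consist of the class of $\af$ in $KK(A,A)$ and the maps induced on the trace
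space $T(A)$ and on $U(A)/CU(A)$, where $CU(A)$ is the closed commutator
subgroup. When $\mathfrak{K}(\af)=\mathfrak{K}(\bt)$, let
$\overline{R}_{\af,\bt}$ be the rotation class defined in Section 3 of
\cite{Linv}. Put
$$
H_1(K_0(A),K_1(A))=\{\psi([1_A]):\psi\in\mathrm{Hom}(K_0(A),K_1(A))\}.
$$
We quote two facts which do not involve the Rokhlin property, and which are
quoted for the same purpose in \cite{L}. First, $\af\circ\bt^{-1}$ is
asymptotically inner if and only if
\begin{equation}\label{data}
\mathfrak{K}(\af)=\mathfrak{K}(\bt)\quad\text{and}\quad
\overline{R}_{\af,\bt}=0
\end{equation}
(Theorem 7.2 of \cite{Linv}). Second, if $H_1(K_0(A),K_1(A))=K_1(A)$, then
every asymptotically inner automorphism is strongly asymptotically inner
(Section 10 of \cite{Linv}). Substituting these in \ref{main} gives Theorem
7.3 of \cite{L} and the equivalence in Corollary 7.9 there.

\begin{cor}
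Let $A$, $\af$ and $\bt$ be as in \ref{main}. Then {\rm(\ref{data})} holds if
and only if {\rm(\ref{conj})} holds for some unitary $u$ and some strongly
asymptotically inner $\sigma$. If $H_1(K_0(A),K_1(A))=K_1(A)$, then
{\rm(\ref{data})} is also equivalent to the existence of unitaries $u_n$ and
strongly asymptotically inner automorphisms $\sigma_n$ with
$$
\af=\Ad u_n\circ\sigma_n\circ\bt\circ\sigma_n^{-1}\quad\text{and}\quad
\lim_{n\to\infty}\|u_n-1\|=0.
$$
\end{cor}

\end{document}
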